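\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmrk}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SOt}{\mathrm{SO}_3}
\newcommand{\SLt}{\mathrm{SL}_2(\R)}
\newcommand{\sot}{\mathfrak{so}_3}
\newcommand{\slt}{\mathfrak{sl}_2(\R)}
\newcommand{\spa}{\mathbf{n}}
\newcommand{\bod}{\mathbf{N}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Rolling cones without turning angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to Poinsot, a rigid body turns about a fixed point by rolling a
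cone attached to the body on a cone at rest in space. In 1996 Levi related
the curvatures of the two cones and factored the motion into two parallel
transports and one rotation. Bor and Levi later extended these results to
$\SLt$, and thereby to Hill's equation $\ddot x+q(t)x=0$. We give a simpler
proof of their combined theorem, in which each assertion is a substitution in
the formula for differentiating a vector in a rotating frame. The
factorization, previously deduced from the curvature formula by means of
turning angles, results from the cancellation of two terms. The argument also
covers curves that stop or have null tangents, where the turning angles are
undefined.
\end{abstract}

\tableofcontents

\section{Introduction}

When a rigid body turns about a fixed point, its instantaneous axis sweeps
out one cone in space and another in the body. Poinsot \cite{Po} discovered
that the second cone rolls on the first without slipping. The cones cut the
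unit sphere in a \emph{space curve} $\spa$ and a \emph{body curve} $\bod$,
and Levi \cite{Le} supplemented Poinsot's theorem with two formulas about
these curves. The \emph{reconstruction formula} gives the difference of their
geodesic curvatures. The \emph{decomposition formula} expresses the motion as
parallel transport backwards along $\bod$, followed by a rotation through the
integral of the angular speed, followed by parallel transport forwards along
$\spa$.

Bor and Levi \cite{BL} showed that all three statements persist for linear
systems $\dot g=a(t)g$ in $\SLt$, with the cones now lying in Minkowski space.
The purpose of this note is to simplify the proof of their main theorem.
Poinsot's theorem and the reconstruction formula already take only a few
lines in \cite{BL}, and we obtain them by essentially the same computation.
The work lies in the decomposition formula and its preliminaries, and this is
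the part we replace. The resulting proof has the following features.

\begin{itemize}
\item It uses the product rule and one elementary fact: if $v$ is a parallel
field along $\spa$, then so is its cross product with $\spa$.

\item The decomposition formula is proved independently of the other two
statements. Curvature, arc length, turning angles and orientations do not
enter, and no cases are distinguished.

\item That formula is obtained with no assumption on $\dot\spa$. It is stated
in this generality in \cite{BL}, but the argument given there needs
$|\dot\spa|\neq0$.
\end{itemize}

\medskip\noindent{\bf Plan of the paper}. Section \ref{sec:back} recalls the
earlier proof and explains the idea of the present one, with its antecedents.
The theorem is stated in Section \ref{sec:main}, the definitions are
collected in Section \ref{sec:setup}, and the proof is in Section
\ref{sec:proof}. The last two sections, which the proof does not use, give
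examples in which $|\dot\spa|$ vanishes.

\section{Background}\label{sec:back}

Levi's argument for $\SOt$ \cite{Le} rests on Poinsot's theorem and on
geodesic curvature. In the unified form given to it in \cite{BL}, the
derivation of the decomposition formula has four steps. (Numbers refer to the
arXiv version of \cite{BL}.)

\begin{enumerate}[(i)]
\item The curves $\spa$ and $\bod$ are parametrized by arc length and equipped
with orthonormal frames. These come from Lemma 4.1 there, which is proved by
cases according to causal type.

\item On each curve one introduces the turning angle, circular or hyperbolic,
from a parallel field to the unit tangent. Lemma 4.8 there identifies its
derivative with the geodesic curvature, and uses that rotations commute with
parallel transport.

\item The reconstruction formula is integrated with respect to arc length,
which gives the difference of the two turning angles.

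\item The two sides of the decomposition formula are then orientation
preserving isometries that agree on $\bod$ and on its unit tangent, so they
are equal.
\end{enumerate}

Of all this we shall keep only the commutation of rotations with parallel
transport, in infinitesimal form (Lemma \ref{lem} below).

The idea is to follow a different vector from the unit tangent. Carry an arrow
along $\spa$ by parallel transport, and at the same time spin it about $\spa$
at the angular speed of the body. At each instant the body is spinning about
the same axis at the same rate. Hence {\it an observer riding on the body sees
no spin: for that observer the arrow is parallel along $\bod$}. Written as an
equation, this is the decomposition formula.

The same cancellation is known in quantum mechanics. Let $U(t)$ be the
evolution operator of a Hamiltonian $h(t)$, and let $\psi(t)$ be a parallel
transported eigenvector of $h(t)$ with eigenvalue $E(t)$. In discussing a
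paradox about the adiabatic approximation raised in \cite{MS,TSKO}, Duki,
Mathur and Narayan \cite{DMN} use the fact that
$e^{-i\int E}\,U^{-1}\psi$ is a parallel transported eigenvector of
$-U^{-1}hU$. Our argument is a real counterpart of that observation, valid in
either signature. Comparing a rigid motion with parallel transport is also a
standard way to compute geometric phases, see \cite{MMR,Na}. What we add is
that this cancellation proves the theorem of \cite{Le,BL} outright. None of
the results just cited is assumed below.

\section{The main result}\label{sec:main}

Let $G$ be $\SOt$ or $\SLt$. It acts on its three-dimensional Lie algebra $\g$
by $g\cdot x=\Ad_g x:=gxg^{-1}$. This action preserves the bracket
$[x,y]=xy-yx$ and the inner product
$$
\ip xy:=-\tfrac12\tr(xy)\ \text{ on }\sot,\qquad
\ip xy:=2\tr(xy)\ \text{ on }\slt,
$$
whose signatures are $(+,+,+)$ and $(+,+,-)$ respectively. In the first case
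$\g$ is Euclidean $\R^3$ with the cross product as bracket, and $\Ad_g$ is the
rotation $g$ itself. Put $|x|:=\sqrt{|\ip xx|}$. For $\varepsilon=\pm1$, the
\emph{unit (pseudo) sphere} is
$$
\Sigma:=\{x\in\g : \ip xx=\varepsilon\}.
$$
It is $S^2$ for $\sot$. For $\slt$ it is the two-sheeted hyperboloid $H^2$ if
$\varepsilon=-1$, and the one-sheeted hyperboloid $H^{1,1}$ if
$\varepsilon=1$.

\begin{theorem}[{\cite[Theorems 1--3]{BL}}]\label{thm}
Let $a(t)$ be a smooth curve in $\g$, defined on an interval containing $0$,
with $|a|$ nowhere zero. Let $g(t)\in G$ solve $\dot g=ag$, $g(0)=\II$, and
put
$$
A:=g^{-1}\cdot a,\qquad \spa:=a/|a|,\qquad \bod:=A/|A|,\qquad
\Phi(t):=\int_0^t|a(\tau)|\,\dd\tau .
$$
Thus $\spa$ and $\bod$ are curves in $\Sigma$, with $\varepsilon$ the sign of
$\ip aa$, and they have a common initial point $\spa_0$. The following hold.
\begin{enumerate}[(1)]
\item (Poinsot's theorem) The motion $g$ rolls $A$ along $a$, and $\bod$ along
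$\spa$, without slipping:
$$
g\cdot A=a,\quad g\cdot\dot A=\dot a,\qquad
g\cdot\bod=\spa,\quad g\cdot\dot\bod=\dot\spa .
$$

\item (Reconstruction) Wherever $|\dot\spa|\neq0$, the geodesic curvatures $K$
of $\bod$ and $k$ of $\spa$ satisfy
$$
K=k-\frac{|a|}{|\dot\spa|}.
$$

\item (Decomposition) For all $t$,
$$
\Ad_{g(t)}=P_\spa(t)\circ R[\Phi(t)]\circ P_\bod(t)^{-1}.
$$
Here $R[\theta]$ is the (pseudo) rotation about $a(0)$ through the angle
$\theta$, and $P_\gamma(t)$ is parallel transport along a curve $\gamma$ in
$\Sigma$, extended linearly to $\g$ by $\gamma(0)\mapsto\gamma(t)$.
\end{enumerate}
\end{theorem}

\begin{rmrk}
The condition $|a|\ne0$ is a standing assumption of \cite{BL}, needed to
define $\spa$. Theorem 3 there, as printed, also asks that $|\dot a|\neq0$.
We do not need this.
\end{rmrk}

\section{Notation and setup}\label{sec:setup}

\subsection{Brackets and rotations}

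At a point $\gamma\in\Sigma$ we have $\g=\R\gamma\oplus\gamma^\perp$, and
$\gamma^\perp$ is the tangent plane to $\Sigma$. The trilinear form
$\ip{[x,y]}{z}$ is a multiple of $\tr(xyz-yxz)$, so it is alternating. In
particular it vanishes when $x=z$, and when $x,y,z$ all lie in the plane
$\gamma^\perp$. Therefore
\begin{equation}\label{eq:br}
[\gamma,v]\perp\gamma\quad\text{and}\quad [v,w]\in\R\gamma
\qquad\text{for all } v,w\perp\gamma .
\end{equation}

The rotations about $\spa_0$ are the maps
$R[\theta]:=\exp(\theta\ad_{\spa_0})$, where $\ad_{\spa_0}x:=[\spa_0,x]$.
They fix $\spa_0$ and, by \eqref{eq:br}, preserve $\spa_0^\perp$.

\subsection{Geodesic curvature}

For a curve $\gamma(t)$ in $\Sigma$ with $|\dot\gamma|\neq0$, the geodesic
curvature $k$ is defined by
\begin{equation}\label{eq:k}
\ddot\gamma\equiv k\,|\dot\gamma|\,[\gamma,\dot\gamma]
\pmod{\gamma,\dot\gamma}.
\end{equation}

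\begin{rmrk}[About the conventions]
These are the rotations and the curvature of \cite{BL}. To check this, note
that for $v\perp\gamma$
$$
[\gamma,[\gamma,v]]=\sigma v,\qquad
\sigma=-1\text{ on } S^2 \text{ and } H^2,\quad \sigma=1\text{ on }H^{1,1}.
$$
In $\sot$ this is the double cross product. In $\slt$ the Cayley--Hamilton
identity $x^2=\frac14\ip xx\,\II$ shows, on polarization, that $\gamma$ and
$v$ anticommute, so the left side is $4\gamma^2v=\varepsilon v$. Consequently,
for $v\perp\spa_0$, the series for $R[\theta]v$ sums to
$(\cos\theta)v+(\sin\theta)[\spa_0,v]$, with hyperbolic functions instead when
$\sigma=1$. Also $\ip{[\gamma,v]}{[\gamma,v]}=-\sigma\ip vv$. So
$\gamma,\dot\gamma,[\gamma,\dot\gamma]$ is an orthogonal basis whose last two
vectors have equal length, and \eqref{eq:k} determines $k$.
\end{rmrk}

\subsection{Parallel transport}

Let $\gamma(t)$ be any smooth curve in $\Sigma$. A field $v(t)$ is
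\emph{parallel} along $\gamma$ if
$$
v\perp\gamma\qquad\text{and}\qquad \dot v\in\R\gamma .
$$
Differentiating the first condition turns the second into the linear equation
$\dot v=-\varepsilon\ip{v}{\dot\gamma}\gamma$, and conversely this equation
conserves $\ip v\gamma$. So each $u\perp\gamma(0)$ is the initial value of
exactly one parallel field, which we denote by $P_\gamma(t)u$. Together with
$P_\gamma(t)\gamma(0):=\gamma(t)$, this defines a linear isomorphism
$P_\gamma(t)$ of $\g$. We need one standard property of it.

\begin{lemma}\label{lem}
If $u\perp\gamma(0)$, then $P_\gamma[\gamma(0),u]=[\gamma,P_\gamma u]$.
\end{lemma}

\begin{proof}
Let $v=P_\gamma u$. Since $[\gamma,\dot v]=0$, the derivative of $[\gamma,v]$
is $[\dot\gamma,v]$. By \eqref{eq:br}, $[\gamma,v]$ is therefore parallel, and
its initial value is $[\gamma(0),u]$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

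A moving vector $x(t)\in\g$ is seen from the body as
$X:=g^{-1}\cdot x=g^{-1}xg$. The derivatives of $g$ and $g^{-1}$ are $ag$ and
$-g^{-1}a$, so the product rule gives the classical rotating frame formula
\begin{equation}\label{eq:frame}
\dot X=g^{-1}\cdot\bigl(\dot x-[a,x]\bigr).
\end{equation}
Each part of Theorem \ref{thm} corresponds to a choice of $x$.

\medskip\noindent(1) Take $x=a$ or $x=\spa$. Then $X=A$ or $X=\bod$
respectively, because $|A|=|a|$. In both cases $[a,x]=0$, so \eqref{eq:frame}
reads $g\cdot\dot X=\dot x$.

\medskip\noindent(2) Take $x=\dot\spa$. Then $X=\dot\bod$ by part (1), and
\eqref{eq:frame} and \eqref{eq:k} give
$$
\ddot\bod=g^{-1}\cdot\bigl(\ddot\spa-|a|\,[\spa,\dot\spa]\bigr)
\equiv\bigl(k|\dot\spa|-|a|\bigr)[\bod,\dot\bod]\pmod{\bod,\dot\bod}.
$$
Thus $K|\dot\bod|=k|\dot\spa|-|a|$. Now divide by $|\dot\bod|=|\dot\spa|$.

\medskip\noindent(3) Fix $u\perp\spa_0$ and take $x=P_\spa w$, where
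$w=R[\Phi]u$. Then $w\perp\spa_0$ and $\dot w=|a|\,[\spa_0,w]$, so Lemma
\ref{lem} gives $P_\spa\dot w=[a,x]$. Two terms in \eqref{eq:frame} therefore
cancel:
$$
\dot X=g^{-1}\cdot\bigl(\dot P_\spa w+P_\spa\dot w-[a,x]\bigr)
=g^{-1}\cdot\bigl(\dot P_\spa w\bigr).
$$
By the definition of parallel transport, $P_\spa w\perp\spa$ and
$\dot P_\spa w\in\R\spa$. Hence $X\perp\bod$ and $\dot X\in\R\bod$, that is,
$X$ is parallel along $\bod$. Since $X(0)=u$, this says that
$$
g^{-1}\cdot\bigl(P_\spa R[\Phi]u\bigr)=P_\bod u .
$$
The same equation holds for $u=\spa_0$, both sides being $\bod$. By linearity
it holds for all $u\in\g$, which is the decomposition formula. \qed

\section{Example: Hill's equation (timelike angular velocity)}

In both examples we compute parallel transport by the following test. Suppose
that $p(t)\in G$ satisfies
\begin{equation}\label{eq:test}
p(0)=\II,\qquad p\cdot\gamma(0)=\gamma,\qquad \dot pp^{-1}\perp\gamma .
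\end{equation}
Then $P_\gamma=\Ad_p$. Indeed, for $u\perp\gamma(0)$ the field $p\cdot u$ is
orthogonal to $\gamma$, and its derivative $[\dot pp^{-1},p\cdot u]$ lies in
$\R\gamma$ by \eqref{eq:br}.

Hill's equation $\ddot x+q(t)x=0$ with $q>0$ corresponds to
$$
a=\begin{pmatrix}0&1\\-q&0\end{pmatrix},\qquad |a|=2\sqrt q,\qquad
\spa=\frac12\begin{pmatrix}0&q^{-1/2}\\-q^{1/2}&0\end{pmatrix}\in H^2 .
$$
Here $\dot\spa=0$ at every critical point of $q$, and a periodic potential
always has such points. For the Mathieu potential
$q=\omega^2(1+\delta\cos t)$, $|\delta|<1$, treated in \cite{BL}, the initial
time $t=0$ is one of them. In Section \ref{sec:proof} these times need no
separate treatment.

The matrix $p=\mathrm{diag}(\rho,\rho^{-1})$, with $\rho=(q(0)/q)^{1/4}$,
satisfies \eqref{eq:test} for $\gamma=\spa$. So $P_\spa\circ R[\Phi]$ is
conjugation by $p\exp(\Phi\spa_0)$. The entries in the first row of this
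matrix are constant multiples of
$$
q^{-1/4}\cos\int_0^t\sqrt q\,\dd\tau\qquad\text{and}\qquad
q^{-1/4}\sin\int_0^t\sqrt q\,\dd\tau .
$$
Thus the first two factors in the decomposition formula make up the WKB
approximation, and $P_\bod^{-1}$ is its exact correction.

\section{Example: a null space curve (spacelike angular velocity)}

Let
$$
a=\bi+t\,\bmm,\qquad\text{where}\quad
\bi=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\bmm=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
$$
Then $|a|=1$, $\Phi=t$, and $\spa=a$ runs along a null line of $H^{1,1}$. This
curve has no unit tangent, curvature or turning angle at any time, so the
steps (i)--(iv) of Section \ref{sec:back} do not apply. Direct integration
gives
$$
g=\begin{pmatrix}e^{t/2}&e^{t/2}-(1+t)e^{-t/2}\\0&e^{-t/2}\end{pmatrix},
\qquad \bod=\bi+(1-e^{-t})\,\bmm .
$$
For any curve $\gamma=\bi+s(t)\bmm$ with $s(0)=0$, the matrix
$p=\exp(-s\bmm)$ satisfies \eqref{eq:test}. The decomposition formula
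therefore asserts that $g$ acts on $\g$ as the product
$$
\begin{pmatrix}1&-t\\0&1\end{pmatrix}
\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix}
\begin{pmatrix}1&1-e^{-t}\\0&1\end{pmatrix}.
$$
Multiplying out, we recover $g$.

\end{document}
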